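\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Proposition}{\sc Proposition}[section]

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bmu}{{\boldsymbol \mu}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Multiplicity-free homogeneous operators]{A short proof of the classification of multiplicity-free homogeneous operators in the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kor\'anyi and Misra determined the irreducible homogeneous operators in the Cowen-Douglas class of the unit disc whose associated representation is multiplicity free. We prove their theorem without vector bundles, holomorphic induction or the computation of multipliers. The derivative of the homogeneity relation contains the Heisenberg relation $[E,T^*]=I$. This identifies $T^*$ with multiplication by $z$ on vector-valued polynomials, and one application of the Leibniz rule then gives the inner product.
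\end{abstract}
\maketitle

Let $\tilde G$ be the universal cover of the M\"obius group of the unit disc $\D$. A bounded operator $T$ with spectrum in $\overline{\D}$ is {\em homogeneous} if $g(T)$ is unitarily equivalent to $T$ for all $g\in\tilde G$. A strongly continuous unitary representation $U$ of $\tilde G$ is {\em associated} with $T$ if
\begin{equation}\label{assoc}
U_g^{-1}\,T\,U_g=g(T),\qquad g\in\tilde G.
\end{equation}

In \cite{KM}, Kor\'anyi and Misra introduced the following examples. Write $(x)_k=x(x+1)\cdots(x+k-1)$. For $\nu>0$, let $A^{(\nu)}$ be the Hilbert space on $\D$ with reproducing kernel $(1-z\bar w)^{-2\nu}$. In it the monomials are orthogonal and $\|z^k\|_\nu^2=k!/(2\nu)_k$. Take an integer $m\geq0$, a number $\lambda>m/2$ and positive numbers $\bmu=(\mu_0,\ldots,\mu_m)$ with $\mu_0=1$. Put $\lambda_j=\lambda-\frac m2+j$ and
\begin{equation}\label{Gammaj}
\Gamma_j\phi=\sum_{k=0}^{m-j}\binom{j+k}{j}\frac{\phi^{(k)}}{(2\lambda_j)_k}\,\varepsilon_{j+k},
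\qquad \phi\in A^{(\lambda_j)},
\end{equation}
where $\varepsilon_0,\ldots,\varepsilon_m$ is the standard basis of $\C^{m+1}$. The space $\mathbf A^{(\lambda,\bmu)}$ consists of the sums $\sum_j\Gamma_j\phi_j$, with squared norm $\sum_j\mu_j^{-2}\|\phi_j\|_{\lambda_j}^2$. Multiplication by $z$ on this space is denoted by $M^{(\lambda,\bmu)}$. The main result of \cite{KMfree}, together with the results of \cite{KM} on which it relies, is the following.

\begin{Theorem}\label{main}
Up to unitary equivalence, the irreducible homogeneous operators in the Cowen-Douglas class ${\rm B}_{m+1}(\D)$ with multiplicity free associated representation are precisely the operators $(M^{(\lambda,\bmu)})^*$. Different parameters give inequivalent operators.
\end{Theorem}

The proof in \cite{KMfree} passes to the Cowen-Douglas bundle, lets $\tilde G$ act on it, and finds the possible multipliers by holomorphic induction. It then computes an orthonormal basis and sums the series for the reproducing kernel. Boundedness, the Cowen-Douglas property, homogeneity and irreducibility of the examples are quoted from \cite{KM}, where they take further computations. The simplest later proof we know is contained in the general classification \cite{KMclass}. It replaces the summation by an intertwining operator and Schur's lemma, but it still goes through the bundle, holomorphic induction and the explicit multiplier.

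Here we work with the operator itself. The main step, in Section 3, obtains the function model directly from the derivative of \eqref{assoc}. We also prove the properties of the examples, so that nothing is assumed beyond the general facts listed in Section 1.

Several ingredients come from earlier work. The operator $\Gamma$ of Section 2, its intertwining property and the similarity in Proposition \ref{model} are due to Kor\'anyi and Misra \cite{KM,KMclass,KMsym}. Formulas \eqref{EHF} appear, up to signs, in \cite{KMfree}, where they are derived from the multiplier and used to generate a basis. Lemma \ref{irred} has a counterpart for bundles in \cite[Section 2]{KMclass}. To begin with the associated representation and its block shift decomposition is the method of Bagchi and Misra \cite{BM}; see also \cite{PV}. For a single Verma module, the relations \eqref{comm} occur in the work of Juriev \cite{J}. Our use of $[E,M]=I$ is the classical argument for the algebraic Stone-von Neumann theorem.

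\section{Background material}

An operator $T$ on $\cH$ belongs to ${\rm B}_n(\D)$ if, for every $w\in\D$, the operator $T-w$ is onto and has an $n$-dimensional kernel, and these kernels span a dense subspace \cite{CD}. Similarity preserves this class. We need the familiar fact that
\begin{equation}\label{dense}
\textstyle\bigcup_k\ker T^k\ \mbox{ is dense in }\cH.
\end{equation}
Indeed, if $R$ is a bounded right inverse of $T-w_0$, then for $w$ near $w_0$ we have $\ker(T-w)=\big(\sum_k(w-w_0)^kR^k\big)\ker(T-w_0)$. So a vector orthogonal to every $\ker T^k$ is orthogonal to $\ker(T-w)$ for small $w$, and then for all $w\in\D$ by analytic continuation.

Since $\tilde G$ is connected and its Lie algebra is simple and non-compact, {\em every bounded continuous finite dimensional representation of $\tilde G$ is trivial}. Every irreducible homogeneous operator $T$ has an associated representation: a projective one exists by \cite[Theorem 2.2]{BM}, and it lifts to $\tilde G$. It is unique, because by irreducibility two of them differ by a unitary character. Composing it with the automorphism of $\tilde G$ induced by complex conjugation of $\D$, we get the representation associated with $T^*$. So one of the two is multiplicity free exactly when the other is.

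The one-parameter subgroups $g_t$ of $\tilde G$ act on $\D$ as the flows of the vector fields $a(z)=\alpha+i\beta z-\bar\alpha z^2$, where $\alpha\in\C$ and $\beta\in\mathbb R$. For a unitary representation $U$, the smooth vectors form a dense subspace (see \cite[Chapter III]{Kn}). On it the operators $L_a=\frac{d}{dt}\big|_{t=0}U_{g_t}^{-1}$ are skew-symmetric and satisfy $[L_a,L_b]=L_{ab'-a'b}$. Extend $a\mapsto L_a$ complex linearly to the polynomials of degree at most two, and set $E=L_1$, $H=L_z$, $F=L_{z^2}$. Then $H$ is symmetric and
\begin{equation}\label{sl2}
[H,E]=-E,\quad [H,F]=F,\quad [E,F]=2H,\quad \inner{Ff}{h}=\inner{f}{Eh}.
\end{equation}

On $A^{(\nu)}$, the formula $D^+_\nu(g)^{-1}\phi=(g')^\nu\,(\phi\circ g)$ defines a unitary representation. These representations are irreducible and mutually inequivalent. The polynomials are smooth vectors, and $L_a\phi=a\phi'+\nu a'\phi$. Multiplication by $z$ on $A^{(\nu)}$ is a unilateral shift with positive weights tending to $1$. Hence its spectrum is $\overline\D$ and its adjoint is in ${\rm B}_1(\D)$.

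\section{Construction of the operators}

The notation is lighter if we do not choose a basis. By a {\em pair} we mean two operators $(\Lambda,S)$ on a finite dimensional Hilbert space $V\neq0$ such that $\Lambda$ is positive definite and $[\Lambda,S]=S$. If $V_\nu=\ker(\Lambda-\nu)$, the last condition says that $SV_\nu\subseteq V_{\nu+1}$. Define a linear operator $\Gamma$ on the $V$-valued holomorphic functions on $\D$ by the finite sums
$$
\Gamma(\phi v)=\sum_{k\geq0}\frac{\phi^{(k)}}{k!\,(2\nu)_k}\,S^kv,
\qquad v\in V_\nu,\quad \phi\in{\rm Hol}(\D).
$$
It fixes the constants. Since $\Gamma-I$ raises the index $\nu$, it is nilpotent. So $\Gamma$ is invertible, and it maps the space $V[z]$ of $V$-valued polynomials onto itself. We write $\partial=d/dz$.

\begin{Lemma}\label{leibniz}
If $a$ is a polynomial of degree at most two, then
$$
\Gamma\,(a\partial+a'\Lambda)=(a\partial+a'\Lambda+\tfrac12a''S)\,\Gamma.
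$$
\end{Lemma}

\begin{proof}
Let $v\in V_\nu$ and $c_k=1/(k!\,(2\nu)_k)$. As $a'''=0$, the Leibniz rule gives
$$
(a\phi'+\nu a'\phi)^{(k)}=a\phi^{(k+1)}+(\nu+k)a'\phi^{(k)}+\tfrac12k(2\nu+k-1)a''\phi^{(k-1)}.
$$
Multiply by $c_kS^kv$ and sum over $k$, using $\Lambda S^kv=(\nu+k)S^kv$ and, for $k\geq1$, $k(2\nu+k-1)c_k=c_{k-1}$.
\end{proof}

The Hilbert space $A_\Lambda=\bigoplus_\nu A^{(\nu)}\otimes V_\nu$ carries the representation $D=\bigoplus_\nu D^+_\nu\otimes I$. Let $\cH^{(\Lambda,S)}=\Gamma A_\Lambda$, with the norm that makes $\Gamma$ unitary. It contains $V[z]$ as a dense subspace. Let $M^{(\Lambda,S)}$ denote multiplication by $z$ on $\cH^{(\Lambda,S)}$.

\begin{Proposition}\label{model}
The operator $M=M^{(\Lambda,S)}$ is similar to multiplication by $z$ on $A_\Lambda$. In particular it is bounded, its spectrum is $\overline\D$, and $M^*\in{\rm B}_{\dim V}(\D)$. It is homogeneous, with associated representation $U=\Gamma D\Gamma^{-1}$.
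\end{Proposition}

\begin{proof}
The map $\partial:A^{(\nu)}\to A^{(\nu+1)}$ is bounded, because
$$
\|\partial z^k\|_{\nu+1}^2=2\nu(2\nu+1)\,\frac{k}{2\nu+k}\,\|z^k\|_\nu^2 .
$$
So $\Gamma-I$ is a bounded nilpotent operator on $A_\Lambda$. Therefore $\cH^{(\Lambda,S)}$ is $A_\Lambda$ with an equivalent norm, which gives the similarity.

Let $g_t$ be a one-parameter subgroup with vector field $a$, and let $f\in\cH^{(\Lambda,S)}$. The function $h=D_{g_t}^{-1}\Gamma^{-1}f$ is smooth in $(t,z)$ and satisfies $\partial_th=(a\partial+a'\Lambda)h$. By Lemma \ref{leibniz}, the function $u=\Gamma h=U_{g_t}^{-1}f$ satisfies $\partial_tu=a\,\partial u+Bu$, where $B(z)=a'(z)\Lambda+\frac12a''S$. For fixed $\zeta\in\D$, it follows that $y(t)=u(t,g_{-t}(\zeta))$ solves the linear equation
$$
y'(t)=B(g_{-t}(\zeta))\,y(t),\qquad y(0)=f(\zeta).
$$
Replacing $f$ by $Mf$ therefore multiplies $y$ by $\zeta$. With $\zeta=g_t(z)$, this says that $U_{g_t}^{-1}M=g_t(M)U_{g_t}^{-1}$. The one-parameter subgroups generate $\tilde G$, so $U$ is associated with $M$.
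\end{proof}

\section{Conditions imposed by homogeneity}

We now show that the construction gives every irreducible homogeneous operator in the Cowen-Douglas class.

\begin{Theorem}\label{necessity}
If $T\in{\rm B}_n(\D)$ is irreducible and homogeneous, then $T^*$ is unitarily equivalent to $M^{(\Lambda,S)}$ for some pair with $\dim V=n$.
\end{Theorem}

\begin{proof}
Let $U$ be the representation associated with $M=T^*$.

{\em The grading.} Let $r_t$ be the one-parameter subgroup with $r_t(z)=e^{it}z$. The unitary $U_{r_{2\pi}}$ commutes with $M$, so it is a scalar. Hence $\cH$ is the orthogonal sum of the spaces $\cH_s=\{f:U_{r_t}^{-1}f=e^{ist}f\mbox{ for all }t\}$, where $s$ runs through a coset of $\mathbb Z$ in $\mathbb R$. The corresponding projections are $P_s=\frac1{2\pi}\int_0^{2\pi}e^{-ist}U_{r_t}^{-1}\,dt$. By \eqref{assoc}, $M\cH_s\subseteq\cH_{s+1}$ and $T\cH_s\subseteq\cH_{s-1}$. In particular $P_s$ preserves each $\ker T^k$.

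Since $\ker T$ is finite dimensional, $T$ is injective on $\cH_s$ for all sufficiently negative $s$. For these $s$ every $T^k$ is injective on $\cH_s$, so $P_s\ker T^k=0$, and $\cH_s=0$ by \eqref{dense}. From $\dim\cH_s\leq n+\dim\cH_{s-1}$ we see that every $\cH_s$ is finite dimensional. The integral $P_s$ preserves smoothness, so the smooth vectors in $\cH_s$ are dense in it, and hence fill it. Thus the algebraic sum $\cP=\sum_s\cH_s$ is a dense space of smooth vectors. On $\cH_s$ we have $H=s$, and by \eqref{sl2}, $E\cH_s\subseteq\cH_{s-1}$ and $F\cH_s\subseteq\cH_{s+1}$.

{\em The polynomials.} Differentiating $U_{g_t}^{-1}M=g_t(M)U_{g_t}^{-1}$ at $t=0$ gives $[L_a,M]=a(M)$ on $\cP$, that is,
\begin{equation}\label{comm}
[E,M]=I,\qquad [H,M]=M,\qquad [F,M]=M^2.
\end{equation}
Let $V=\cP\cap\ker E$, and define $\Phi:V[z]\to\cP$ by $\Phi(z^kv)=M^kv$. The first relation gives $E\Phi=\Phi\partial$. If $p$ has leading term $z^kv$, then $E^k\Phi p=k!\,v$, so $\Phi$ is injective. It is onto by induction on $s$. Indeed, if $f\in\cH_s$, then $Ef\in\cH_{s-1}$ can be written as $\Phi(p')$, and then $f-\Phi p\in V$.

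We identify $\cP$ with $V[z]$ through $\Phi$, so that $M$ is multiplication by $z$. Now $V$ is a complement of $M\cP$ in $\cP$. So is $\ker T$, because $\cH_s=M\cH_{s-1}\oplus(\cH_s\cap\ker T)$. Hence $\dim V=n$.

{\em The pair.} Give $V$ the inner product of $\cH$. By \eqref{sl2}, $H$ restricts to a self-adjoint operator $\Lambda$ on $V$, and $EFv=2\Lambda v$ for $v\in V$. Hence $Sv:=Fv-2M\Lambda v$ lies in $V$. Both $F$ and $M$ raise the grading by one, so $[\Lambda,S]=S$. For $v\neq0$ in $V$, we have $\inner{Fv}{Mv}=\inner{v}{EMv}=\|v\|^2$. Thus $Fv\neq0$, and $2\inner{\Lambda v}{v}=\|Fv\|^2>0$. So $(\Lambda,S)$ is a pair, and \eqref{comm} gives
\begin{equation}\label{EHF}
E=\partial,\qquad H=z\partial+\Lambda,\qquad F=z^2\partial+2z\Lambda+S.
\end{equation}

{\em The inner product.} Let $v\in V_\nu$. Lemma \ref{leibniz} with $a=z^2$ gives $F\Gamma(z^kv)=(2\nu+k)\Gamma(z^{k+1}v)$, so
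\begin{equation}\label{Fk}
F^kv=(2\nu)_k\,\Gamma(z^kv).
\end{equation}
Also $E\Gamma=\Gamma\partial$. For $u\in V$ and $k\geq\ell$, we obtain
$$
\inner{\Gamma(z^kv)}{\Gamma(z^\ell u)}_{\cH}
=\frac{\inner{v}{E^k\Gamma(z^\ell u)}_{\cH}}{(2\nu)_k}
=\frac{\delta_{k\ell}\,k!}{(2\nu)_k}\inner{v}{u}
=\inner{z^kv}{z^\ell u}_{A_\Lambda}.
$$
The case $k<\ell$ follows by symmetry. So the inner products of $\cH$ and $\cH^{(\Lambda,S)}$ agree on $V[z]$, which is dense in both. The identity map of $V[z]$ extends to the required unitary.
\end{proof}

\section{The multiplicity-free case}

Call a pair {\em irreducible} if $0$ and $I$ are the only orthogonal projections on $V$ commuting with $\Lambda$ and $S$.

\begin{Lemma}\label{irred}
The operator $M^{(\Lambda,S)}$ is irreducible if and only if the pair is. If two irreducible pairs give unitarily equivalent operators, then the pairs are unitarily equivalent.
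\end{Lemma}

\begin{proof}
Write $M=M^{(\Lambda,S)}$, $\cH=\cH^{(\Lambda,S)}$ and $U=\Gamma D\Gamma^{-1}$. An orthogonal projection commuting with the pair acts pointwise as an orthogonal projection on $A_\Lambda$. It commutes with $\Gamma$ and with $z$, so it reduces $M$. Hence the pair is irreducible if $M$ is.

By Lemma \ref{leibniz}, the generators of $U$ are given by \eqref{EHF}. The pair can therefore be recovered from $M$ and $U$:
\begin{equation}\label{recover}
V=\ker E,\qquad \Lambda=H|_V,\qquad S=(F-2MH)|_V.
\end{equation}

Let $\mathcal C$ be the algebra of bounded operators commuting with $M$ and $M^*$. We have $\cH=\ker M^*\oplus M\cH$. So if $Q\in\mathcal C$ vanishes on $\ker M^*$, then $Q\cH=MQ\cH$. Every function in $Q\cH$ then vanishes to infinite order at $0$, and $Q=0$. Thus $\mathcal C$ acts faithfully on $\ker M^*$ and is finite dimensional. By \eqref{assoc}, the maps $Q\mapsto U_gQU_g^{-1}$ preserve $\mathcal C$. They form a bounded finite dimensional representation of $\tilde G$, which must be trivial. So an orthogonal projection $Q\in\mathcal C$ commutes with $U$. By \eqref{recover}, it preserves $V$ and commutes there with $\Lambda$ and $S$. If the pair is irreducible, then $Q|_V$ is $0$ or $I$. So is $Q$, since $Q(z^kv)=z^kQv$.

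Finally, an irreducible $M$ determines $U$, and hence determines the pair by \eqref{recover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $(\lambda,\bmu)$, define an inner product and a pair on $\C^{m+1}$ by
\begin{equation}\label{standard}
\inner{\varepsilon_i}{\varepsilon_j}=\delta_{ij}\,\mu_j^{-2},\qquad
\Lambda\varepsilon_j=\lambda_j\varepsilon_j,\qquad
S\varepsilon_j=(j+1)\varepsilon_{j+1},
\end{equation}
with $\varepsilon_{m+1}=0$. Since $S^k\varepsilon_j/k!=\binom{j+k}{j}\varepsilon_{j+k}$, comparison with \eqref{Gammaj} shows that $\Gamma(\phi\varepsilon_j)=\Gamma_j\phi$. Hence $\cH^{(\Lambda,S)}=\mathbf A^{(\lambda,\bmu)}$, with the same norm, and $M^{(\Lambda,S)}=M^{(\lambda,\bmu)}$.

By Proposition \ref{model}, Theorem \ref{necessity} and Lemma \ref{irred}, the irreducible homogeneous operators in ${\rm B}_{m+1}(\D)$ are, up to unitary equivalence, the adjoints of the $M^{(\Lambda,S)}$ for irreducible pairs with $\dim V=m+1$. Inequivalent pairs give inequivalent operators. The multiplicity of $D_\nu^+$ in the representation associated with $M^{(\Lambda,S)}$ is $\dim V_\nu$. It remains to show that \eqref{standard} lists, without repetition, the irreducible pairs for which $\Lambda$ has simple eigenvalues.

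A projection commuting with the pair \eqref{standard} is diagonal because of $\Lambda$, and scalar because of $S$. So this pair is irreducible. It determines its parameters: $\lambda-\frac m2$ is the least eigenvalue of $\Lambda$, and $\mu_j=j!/\|S^je\|$ for any corresponding unit eigenvector $e$.

Conversely, take an irreducible pair with $\dim V=m+1$ for which $\Lambda$ has simple eigenvalues. Let $\varepsilon_0$ be a unit eigenvector for the least eigenvalue $\lambda_0>0$, and put $\varepsilon_j=S^j\varepsilon_0/j!$. The non-zero $\varepsilon_j$ span $W=V_{\lambda_0}\oplus\cdots\oplus V_{\lambda_0+p}$ for some $p$. This space is invariant under the pair. Its orthocomplement is the sum of the other eigenspaces, and it is invariant too, because $\lambda_0-1$ is not an eigenvalue. So $W=V$ and $p=m$. We get \eqref{standard} with $\lambda=\lambda_0+\frac m2$ and $\mu_j=1/\|\varepsilon_j\|$.
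\end{proof}

The kernel identity of \cite[Theorem 4.1]{KMfree} also follows. By \eqref{Fk}, the vectors used there are
$$
\frac{\mu_j\,F^k\varepsilon_j}{\sqrt{k!\,(2\lambda_j)_k}}
=\mu_j\,\Gamma_j\Big(\frac{z^k}{\|z^k\|_{\lambda_j}}\Big),\qquad 0\leq j\leq m,\quad k\geq0.
$$
They form an orthonormal basis of $\mathbf A^{(\lambda,\bmu)}$ by the definition of its norm. So the kernel they define is the reproducing kernel of that space,
$$
K^{(\lambda,\bmu)}(z,w)_{\ell,p}=\sum_{j\leq\min(\ell,p)}\mu_j^2\binom{\ell}{j}\binom{p}{j}
\frac{\partial_z^{\,\ell-j}\,\partial_{\bar w}^{\,p-j}\,(1-z\bar w)^{-2\lambda_j}}{(2\lambda_j)_{\ell-j}\,(2\lambda_j)_{p-j}}.
$$

\section{Examples}

For $m=0$ we have $S=0$ and $\Gamma=I$, and the operator is multiplication by $z$ on $A^{(\lambda)}$.

For $m=1$ we have $\Gamma(\phi_0,\phi_1)=\big(\phi_0,\ \phi_1+\phi_0'/(2\lambda-1)\big)$. Hence $\Gamma^{-1}M^{(\lambda,\bmu)}\Gamma$ sends $(\phi_0,\phi_1)$ to $\big(z\phi_0,\ z\phi_1-\phi_0/(2\lambda-1)\big)$. After rescaling the second coordinate, $M^{(\lambda,\bmu)}$ is unitarily equivalent to
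$$
\begin{pmatrix} z&0\\[2pt] -\frac{1}{\mu_1(2\lambda-1)}\,\iota& z\end{pmatrix}
\quad\mbox{on}\quad A^{(\lambda-\frac12)}\oplus A^{(\lambda+\frac12)},
$$
where $\iota$ is the inclusion map. In the bases of normalized monomials, this is the block shift found in \cite[Section 5]{KMfree}.

\end{document}
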